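\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}
\title{Stable magnetic Bianchi-I cosmology in the Horndeski theory with $G_5=\text{const}/X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Bianchi-I space-times with a homogeneous magnetic field in the Horndeski theory with $G_2=X-V(\phi)$, $G_5=\text{const}/X$ and the coupling $f^2(\phi)F_{\mu\nu}F^{\mu\nu}$. The known exact models of this theory have a small final anisotropy only if the coupling constant is tuned. We show that they lie on a branch where the past does not determine the future. We then solve the designer problem without restriction to this branch, and derive necessary and sufficient conditions for the absence of ghost and Laplace instabilities, in all directions and at finite shear. This gives closed-form models that are stable from the singularity to the infinite future and have an anisotropic bounce. Their anisotropy tends to zero, or to a prescribed value, for a whole interval of couplings. Finally, for a weak $G_5$ coupling and classes of functions $V$ and $f$, we prove that all solutions from an explicit open set of initial data remain stable and isotropize.
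\end{abstract}

\maketitle

\section{Introduction}

A magnetic field of primordial origin singles out a direction in space, so its natural setting is an anisotropic cosmology \cite{Thorne}. If the field is coupled to the inflaton, it can support a small anisotropy during inflation \cite{Kanno}. The present Universe is nearly isotropic, and any such model must explain how the anisotropy is kept under control.

The question is harder in the Horndeski gravity (HG) \cite{Horndeski,KYY}. For $G_{5X}\neq0$ the shear equations are nonlinear, and they have anisotropic attractors even without a vector field \cite{Tahara,Galeev}. We study the Lagrangian
\begin{align}
\mathcal L={}&\frac{R}{16\pi}+G_2-G_3\Box\phi+G_5G_{\mu\nu}\nabla^\mu\nabla^\nu\phi
-\frac{G_{5X}}{6}\left[(\Box\phi)^3-3\Box\phi(\nabla_\mu\nabla_\nu\phi)^2+2(\nabla_\mu\nabla_\nu\phi)^3\right]\nonumber\\
&-\frac14f^2(\phi)F_{\mu\nu}F^{\mu\nu},\label{L}
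\end{align}
where $X=-\frac12\nabla^\mu\phi\nabla_\mu\phi$. Unless stated otherwise,
\begin{equation}\label{theory}
G_2=X-V(\phi),\qquad G_3=0,\qquad G_5=-\frac{1}{32\pi\gamma X}.
\end{equation}

Muharlyamov, Pankratyeva and Bashir \cite{MPB} applied the designer method to this theory in the Bianchi-I space-time (BI). They worked on the branch $H_3=\gamma\dot\phi$, where $H_3$ is the expansion rate along the field, and found exact models, some with a bounce of one scale factor. In their models with decreasing anisotropy, the ratio $\sigma/H$ of the shear to the mean expansion rate tends to $|\mu|/(3+\mu)$, where $\mu=8\pi/\gamma^2-1$. Thus $\gamma$ has to be tuned. Perturbations and general initial data were not considered. A sequel \cite{MPB2} studies isotropization with $G_3\neq0$.

Isotropizing magnetic models are also known for $G_5\propto\phi$, where the shear equations are linear \cite{Kinetic}. There, as in \cite{Galeev,MPB3}, stability is tested with the formulas for an isotropic background. The quadratic action of the HG on the BI was constructed in \cite{Mironov}, and the general structure of the principal symbol was found by Reall \cite{Reall}. In General Relativity, isotropization for general data follows from the no-hair theorems \cite{Wald}.

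In this article we keep the theory (\ref{theory}) and remove the restrictions of \cite{MPB}. Section \ref{s2} shows that the branch $H_3=\gamma\dot\phi$ is not predictive and gives the general solution of the designer problem. Section \ref{s3} gives a stability criterion at arbitrary shear. In Sec. \ref{s4} we build exact bouncing models that are stable at all times and isotropize. Section \ref{s5} proves a no-hair theorem that includes stability. The criterion and the models make no small-shear approximation.

\section{Field equations}\label{s2}

We take
\begin{equation}
ds^2=-dt^2+\sum_{i=1}^3a_i^2(t)dx_i^2,\qquad F_{21}=q_m=\text{const},\qquad \Psi=q_m^2f^2,
\end{equation}
and write $H_i=\dot a_i/a_i$, $a^3=a_1a_2a_3$, $H=\dot a/a$, $\sigma^2=\frac16\sum_i(H_i-H)^2$. The triple $\{i,j,k\}$ is always a permutation of $\{1,2,3\}$.

We multiply the action by $8\pi$, absorb this factor in $V$ and $\Psi$, and put
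\begin{equation}
\varphi=\sqrt{8\pi}\,\phi,\quad \eta=\frac{\sqrt{8\pi}}{\gamma},\quad p=\dot\varphi,\quad w=\frac{\eta}{p},\quad \rho=\frac{\Psi}{2a_1^2a_2^2}.
\end{equation}
The function $G_5$ is singular at $p=0$. Using the symmetry $(\varphi,\eta)\to(-\varphi,-\eta)$, we take $p>0$ and allow both signs of $\eta$. The tuning of \cite{MPB} is $\eta^2\approx1$. A prime denotes $d/d\varphi$.

Let $K_{ab}$ be the extrinsic curvature of the surfaces $\varphi=\text{const}$. Up to a total derivative, the scalar-tensor part of (\ref{L}) is (Eqs. (7)--(17) of \cite{Tahara})
\begin{equation}\label{ADM}
\frac{p^2}{2}-V+\frac12\left({}^{(3)}\!R+K_{ab}K^{ab}-K^2\right)+w\left(\det K^a_b+{}^{(3)}G_{ab}K^{ab}\right).
\end{equation}
Define
\begin{equation}
g_i=1-wH_i,\quad \Pi_i=H_j+H_k-wH_jH_k,\quad P_i=a^3\Pi_i,\quad J=p-\frac{\eta H_1H_2H_3}{p^2},
\end{equation}
and $\lambda=-V'/V$, $\beta=-\Psi'/\Psi$. The field equations (Eqs. (6)--(8) of \cite{MPB}) can be arranged as
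\begin{gather}
3(H^2-\sigma^2)=\frac{p^2}{2}+wH_1H_2H_3+V+\rho,\label{con}\\
\dot P_1=\dot P_2=2a^3V,\qquad \dot P_3=2a^3(V+\rho),\label{P}\\
\frac{d}{dt}(a^3J)=a^3(\lambda V+\beta\rho).\label{J}
\end{gather}
By the Bianchi identity, (\ref{P}) and (\ref{J}) preserve the constraint (\ref{con}), and (\ref{J}) follows from (\ref{con}) and (\ref{P}). We will often use
\begin{equation}\label{diff}
\Pi_j-\Pi_i=g_k(H_i-H_j).
\end{equation}
In particular, $P_2-P_1=a^3g_3(H_1-H_2)=C$ is constant. The branch of \cite{MPB} is $C=0$, $g_3\equiv0$.

\subsection{The branch $g_3=0$}

In this subsection $G_2(\phi,X)$, $G_3(\phi,X)$ and $G_5(X)$ are arbitrary. On flat slices this only replaces $p^2/2-V$ in (\ref{ADM}) by $A_2(\varphi,p)+A_3(\varphi,p)K$ and makes $w$ a general function of $p$ \cite{Tahara}. Consider the wider class of metrics
\begin{equation}\label{nondiag}
ds^2=-N^2dt^2+a_\perp^2(t)M_{AB}(t)dx^Adx^B+a_3^2(t)dx_3^2,\qquad \det M=1,\quad A,B=1,2.
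\end{equation}
The field $F_{21}=q_m$ still solves the Maxwell equations. The components $0A$, $03$ and $A3$ of the gravitational equations vanish, because the configuration is invariant under $x^A\to-x^A$ and under $x_3\to-x_3$. The other equations follow from the reduced action.

The eigenvalues of $K^a_b$ are $H_\perp\pm s$ and $H_3$, where
\begin{equation}
H_\perp=\frac{\dot a_\perp}{Na_\perp},\qquad s^2=\frac{\text{tr}\,(M^{-1}\dot M)^2}{8N^2}.
\end{equation}
The matrices $M$ form a hyperbolic plane, and $s$ is the speed of the curve $M(t)$ in it. The reduced Lagrangian contains $M$ only in the term $Na^3g_3s^2$. For $N=1$ the equation for $M$ is therefore
\begin{equation}
\frac{d}{dt}\left(a^3g_3M^{-1}\dot M\right)=0,
\end{equation}
and all other equations contain $M$ only through the function $s(t)$.

If $g_3\equiv0$, the equation for $M$ is empty. A diagonal solution is a geodesic traversed with speed $s=|H_1-H_2|/2$, and any other curve with the same speed is again a solution. Its geodesic curvature can be any smooth function that vanishes for $t\le t_0$. Where this curvature is nonzero, $M^{-1}\dot M$ is not proportional to its derivative. Then $K^a_b$ does not commute with its derivative along the normal, which is an invariant difference from the diagonal solution.

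\textbf{Result 1.} \emph{Let a solution have $g_3\equiv0$ and $H_1\neq H_2$. For every $t_0$ there is a family of smooth exact solutions, containing an arbitrary function of time, that coincide with it for $t\le t_0$ and are inequivalent to it afterwards.}

This applies to the minimally coupled model of \cite{MPB} and to both of its models with controlled anisotropy. Predictive models must be sought at $g_3\neq0$.

\subsection{General solution of the designer problem}

We return to the theory (\ref{theory}) and use $\varphi$ as time. Put
\begin{equation}
u_i=\frac{a_i'}{a_i}=\frac{H_i}{p},\quad v=\frac{p'}{p},\quad \varpi=\frac{\Pi_3}{p}=u_1+u_2-\eta u_1u_2,\quad Y=a_3^2,\quad \mathcal N=\frac{P_3}{Y}.
\end{equation}
The constraint reads $V+\rho=H_1H_2+H_3\Pi_3-p^2/2$. When it is inserted in the equation for $P_3$, the function $a_3$ drops out:
\begin{equation}\label{d1}
\frac{\mathcal N'}{\mathcal N}=\frac{2u_1u_2-1}{\varpi}.
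\end{equation}
Since $a^3p=\mathcal NY/\varpi$, the integral $P_2-P_1=C$ is linear in $Y$:
\begin{equation}\label{d2}
(u_1-u_2)\left(Y-\frac\eta2Y'\right)=\frac{C\varpi}{\mathcal N}.
\end{equation}
The definitions and the remaining equations give
\begin{equation}\label{d3}
p=\frac{\mathcal Na_3}{\varpi a_1a_2},\quad
P_1=\frac{\mathcal N}{\varpi}\left(u_2Y+\frac{g_2}{2}Y'\right),\quad
V=\frac{\mathcal NP_1'}{2\varpi a_1^2a_2^2},\quad
\Psi=\frac{\mathcal N}{\varpi}(\mathcal NY-P_1)'.
\end{equation}
Conversely, (\ref{d2}) and (\ref{d3}) imply (\ref{P}), and then (\ref{d1}) implies (\ref{con}).

\textbf{Result 2.} \emph{Where $\varpi\neq0$, the field equations are equivalent to (\ref{d1})--(\ref{d3}). One may prescribe $a_1(\varphi)$ and $a_2(\varphi)$ with $u_1\neq u_2$ and obtain $a_3$, $p$, $V$, $\Psi$ by two quadratures. If $u_1\equiv u_2$, one may prescribe $a_1(\varphi)$ and $a_3(\varphi)$, and one quadrature suffices.}

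A physical model must also have $Y>0$ and $\Psi\ge0$. The linearity in $Y$ is analogous to the one used in the inverse problem for static scalar configurations \cite{Bronnikov}. The branch of \cite{MPB} is the homogeneous solution $Y\propto e^{2\varphi/\eta}$ of (\ref{d2}).

\section{Stability conditions}\label{s3}

Let $h_{\mu\nu}$ and $\chi$ be the perturbations of the metric and of $\varphi$, in an orthonormal frame. We keep the second-derivative terms of the linearized equations and freeze their coefficients. This principal part is symmetric, and it is invariant under $h_{\mu\nu}\to h_{\mu\nu}+\partial_{(\mu}\xi_{\nu)}$ \cite{Reall}. It therefore comes from a gauge-invariant quadratic Lagrangian $L_2$.

We call the background \emph{stable} if, after the constraints are solved, the kinetic and gradient energies of $L_2$ are positive definite for every direction of propagation. This is the usual absence of ghost and Laplace instabilities. The electromagnetic perturbation mixes with $h_{\mu\nu}$ and $\chi$ only through lower derivatives. It is stable for $f^2>0$, and we omit it.

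\subsection{The principal part}

\emph{Metric block.} Take $\chi=0$ and $h_{0\mu}=0$, so that $w=w(t)$. Let $\mathcal V$ be the spatial volume density. Up to a spatial divergence, $\partial_t(\mathcal V\,{}^{(3)}\!R)=-2\mathcal V\,{}^{(3)}G_{ab}K^{ab}$. The intrinsic curvature terms in (\ref{ADM}) therefore combine into $\frac12g_0\,{}^{(3)}\!R$, where
\begin{equation}
g_0=1+\dot w=1-\eta v.
\end{equation}
The other terms give $-\frac14\sum_ig_i(\dot h_{jj}\dot h_{kk}-\dot h_{jk}^2)$.

The wave $h_{jk}(t,x_i)$ decouples by parity and has the Lagrangian $\frac14[g_i\dot h_{jk}^2-g_0(\partial_ih_{jk})^2]$. Thus stability requires $g_\mu>0$ for $\mu=0,\dots,3$. In that case we rescale, with no summation,
\begin{equation}\label{resc}
\partial_\mu\to\sqrt{g_\mu}\,\partial_\mu,\qquad h_{\mu\nu}\to\sqrt{g_\mu g_\nu}\,h_{\mu\nu}.
\end{equation}
The quadratic part of $\mathcal V\,{}^{(3)}\!R$ is a multiple of $\epsilon^{abc}\epsilon^{def}h_{ad}\partial_b\partial_eh_{cf}$, so it acquires the factor $g_1g_2g_3$. The whole block becomes $\Delta L_{\rm FP}$, where $\Delta=g_0g_1g_2g_3$ and $L_{\rm FP}$ is the Fierz--Pauli Lagrangian. Gauge invariance extends this equality to $h_{0\mu}\neq0$. Here $\text{diag}(-g_0,g_1,g_2,g_3)$ plays the role of the effective metric of \cite{Reall}.

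\emph{Scalar equation.} By the symmetry of the principal part, the other blocks are fixed by $\mathcal E=(-g)^{-1/2}\delta S/\delta\varphi$. Second derivatives enter $\mathcal E$ only through $\nabla_\mu\nabla_\nu\varphi$ and the Riemann tensor. Because of the reflections $x_i\to-x_i$, the linearization involves only the diagonal components
\begin{equation}\label{jets}
\nabla_0\nabla_0\varphi=\dot p,\qquad \nabla_i\nabla_i\varphi=-pH_i,\qquad \mathcal A_i=R^{0i}{}_{0i},\qquad \mathcal S_i=R^{jk}{}_{jk}.
\end{equation}
On the background, $\mathcal A_i=\ddot a_i/a_i$ and $\mathcal S_i=H_jH_k$.

To vary these components independently, we evaluate $\mathcal E$ off shell, for $\varphi=\varphi(t)$ and the metric $-dt^2+\sum\ell_i^2dx_i^2$ with
\begin{equation}
\ell_1=a_1(t)-\tfrac12c\,a_2(t)x_2^2,\qquad \ell_2=a_2(t),\qquad \ell_3=a_3(t),\qquad c=\text{const}.
\end{equation}
Now $H_i=\dot\ell_i/\ell_i$, $\mathcal A_i=\ddot\ell_i/\ell_i$ and $\mathcal S_i=H_jH_k+\delta_{i3}\,c/(\ell_1\ell_2)$. Since $\partial_2\ell_1/\ell_2$ does not depend on time, $K_{ab}$ is a Codazzi tensor, that is, $R_{0abc}=0$.

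Under $\varphi\to\varphi+\chi$ we have $\delta p=\dot\chi$ and $\delta K_{ab}=-\mathcal D_a\mathcal D_b\chi/p$, where $\mathcal D$ is the spatial connection. By the Gauss equation and $R_{0abc}=0$, the last bracket in (\ref{ADM}) changes by $(3\,\text{adj}\,K+{}^{(3)}G)^{ab}\delta K_{ab}$. Both tensors are divergence-free, the adjugate because $K_{ab}$ is Codazzi. This term integrates to zero, and only $\delta w=-m\dot\chi$ remains, where $m=\eta/p^2$. The contribution of $G_5$ to $\mathcal E$ is thus
\begin{equation}
\frac{\partial_t\big[m(\dot\ell_1\dot\ell_2\dot\ell_3-c\,\dot\ell_3)\big]}{\ell_1\ell_2\ell_3}
=\dot m\Big(4H_1H_2H_3-\sum_i\mathcal S_iH_i\Big)+m\sum_i\mathcal A_i(2H_jH_k-\mathcal S_i).
\end{equation}
The same formula holds after a permutation of the axes. We add the canonical term $-\dot p-3Hp$ and differentiate with respect to the quantities (\ref{jets}). This gives
\begin{equation}
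\delta\mathcal E=-z_0\ddot\chi+\sum_i\left(z_i\partial_i^2\chi+b_i\,\delta\mathcal A_i+d_i\,\delta\mathcal S_i\right),
\end{equation}
where
\begin{equation}\label{coef}
\begin{aligned}
z_0&=1+2\eta u_1u_2u_3,\qquad b_i=mH_jH_k=\eta u_ju_k,\\
d_i&=m\left(2H_i\dot p/p-\mathcal A_i\right)=\eta\left(vu_i-u_i^2-u_i'\right),\\
z_i&=1+\frac{2m}{p}\left(3H_jH_k\dot p/p-\mathcal A_jH_k-\mathcal A_kH_j\right)
=1+2\eta\left[u_ju_k(v-u_j-u_k)-(u_ju_k)'\right].
\end{aligned}
\end{equation}

\subsection{Waves in an arbitrary direction}

After the rescaling (\ref{resc}) and division by $\Delta$, the coefficients become
\begin{equation}
Z_0=\frac{z_0}{g_1g_2g_3},\qquad Z_i=\frac{z_i}{g_0g_jg_k},\qquad B_i=\frac{b_i}{g_jg_k},\qquad D_i=\frac{d_i}{g_0g_i}.
\end{equation}
We regard $Z$, $B$, $D$ as diagonal $3\times3$ matrices. For a unit vector $\mathbf e$, let $B_e=\mathbf e\cdot B\mathbf e$, let $B^{T}$ be the transverse traceless part of $B$, and let $\partial$ be the derivative along $\mathbf e$.

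We use the gauge $h_{00}=-2\Phi$, $h_{0a}=S_a$, $h_{ab}=2\zeta\delta_{ab}+\tau_{ab}$, with $\mathbf S$ transverse and $\tau$ transverse traceless. Then
\begin{equation}
\delta\mathcal A_i=\ddot\zeta+\tfrac12\ddot\tau_{ii}-e_i^2\partial^2\Phi-e_i\partial\dot S_i,\qquad
\delta\mathcal S_i=\tfrac12\partial^2\tau_{ii}-(1-e_i^2)\partial^2\zeta,
\end{equation}
and
\begin{align}
L_2/\Delta={}&\tfrac18\left(|\dot\tau|^2-|\partial\tau|^2\right)+\tfrac14|\partial\mathbf S|^2-3\dot\zeta^2+(\partial\zeta)^2+2\partial\Phi\,\partial\zeta+\tfrac12Z_0\dot\chi^2-\tfrac12Z_e(\partial\chi)^2\nonumber\\
&+\dot\chi\left[B\mathbf e\cdot\partial\mathbf S-\dot\zeta\,\text{tr}B-\tfrac12\text{tr}(B\dot\tau)\right]
+\partial\chi\left[B_e\partial\Phi+(\text{tr}D-D_e)\partial\zeta-\tfrac12\text{tr}(D\partial\tau)\right].
\end{align}
The constraints are $\zeta=-B_e\chi/2$ and $\partial\mathbf S=-2(B\mathbf e)_\perp\dot\chi$. We substitute them and use
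$$\text{tr}B^2=B_e^2+2|(B\mathbf e)_\perp|^2+|B^T|^2+\tfrac12(\text{tr}B-B_e)^2.$$
The outcome is
\begin{equation}
L_2/\Delta=\tfrac18\left|\dot\tau-2B^T\dot\chi\right|^2+\tfrac12\mathcal K\dot\chi^2-\tfrac18\left|\partial\tau+2D^T\partial\chi\right|^2-\tfrac12\mathcal G(\mathbf e)(\partial\chi)^2,
\end{equation}
with
\begin{equation}\label{KG}
\mathcal K=Z_0+\tfrac12(\text{tr}B)^2-\text{tr}B^2,\qquad
\mathcal G(\mathbf e)=Z_e-\tfrac12B_e^2+B_e(\text{tr}D-D_e)-|D^T|^2.
\end{equation}

\textbf{Result 3.} \emph{A BI solution is stable if and only if $g_0,g_1,g_2,g_3>0$, $\mathcal K>0$, and $\mathcal G(\mathbf e)>0$ for all unit vectors $\mathbf e$.}

The branch $g_3=0$ violates this criterion. A convenient sufficient condition is
\begin{equation}\label{suff}
|g_\mu-1|\le\tfrac1{10},\qquad |z_\mu-1|\le\tfrac12,\qquad |b_i|\le\tfrac1{10},\qquad |d_i|\le\tfrac15 .
\end{equation}
Indeed, (\ref{suff}) gives $Z_\mu>3/8$, $|B_i|<1/8$ and $|D_i|<1/4$. The two eigenvalues of the transverse block of $D$ lie in $(-1/4,1/4)$, so $|\text{tr}D-D_e|<1/2$ and $|D^T|^2<1/8$. Hence $\mathcal K>\frac38-\frac3{64}>0$ and $\mathcal G>\frac38-\frac1{128}-\frac1{16}-\frac18>0$.

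The quantity $\mathcal K$ also controls the background equations. We have $\partial\Pi_i/\partial H_j=g_k$, $\partial\Pi_i/\partial p=-\partial J/\partial H_i=b_i$ and $\partial J/\partial p=z_0$. Therefore
\begin{equation}\label{jac}
\det\frac{\partial(\Pi_1,\Pi_2,\Pi_3,J)}{\partial(H_1,H_2,H_3,p)}=2(g_1g_2g_3)^2\mathcal K .
\end{equation}

\subsection{Isotropic model}\label{iso}

To locate the admissible couplings, take $\Psi=0$ and $u_i=\alpha=\text{const}>0$. We introduce
\begin{equation}\label{par}
E=\eta\alpha^3,\quad g=1-\eta\alpha,\quad \varpi=\alpha(1+g),\quad n=\frac{2\alpha^2-1}{\varpi},\quad \kappa=n+2\alpha .
\end{equation}
Equations (\ref{d1}) and (\ref{d3}) give
\begin{equation}\label{eps}
v=n-\alpha=-\frac{1-E}{\varpi},\qquad \epsilon\equiv-\frac{\dot H}{H^2}=\frac{1-E}{\alpha^2(1+g)},\qquad V=\tfrac12\kappa\varpi p^2 .
\end{equation}
On these backgrounds (\ref{KG}) agrees with the isotropic conditions of \cite{KYY}.

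Suppose that the solution is stable. If $\eta>0$, then $g>0$ gives $E<\alpha^2$ and $\epsilon>-1$. Thus $b_i>0$ and $d_i=-\eta\alpha^2(1+\epsilon)<0$, and $\mathcal G>0$ requires $z_i=1-2E(2+\epsilon)>0$. This gives $E<1/2$, hence $\epsilon>0$, hence $E<1/4$. If $\eta<0$, then $g^3\mathcal K=1+2E+3\eta^2\alpha^4/(2g)<1-|E|/2$. Stability therefore requires
\begin{equation}\label{nec}
-2<\eta\alpha^3<\tfrac14 .
\end{equation}
The de Sitter solution with constant $\dot\varphi$ has $E=1$ and is never stable. For this reason our models will end in power-law inflation.

The expansion accelerates when $\alpha^2>1/2$, and the potential is then exponential with $\lambda=2(1-E)/\varpi$. For a stable accelerating solution, $\lambda\alpha>3/4$ if $\eta>0$, and $\lambda\alpha>1$ if $\eta<0$. In both cases (\ref{nec}) implies
\begin{equation}\label{nec2}
|\eta|<2\lambda^3 .
\end{equation}

\section{Stable models with controlled anisotropy}\label{s4}

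\subsection{Axially symmetric models}

We keep the notation (\ref{par}) and assume
\begin{equation}\label{range}
\alpha\ge1,\qquad 0<|\eta|\alpha^3\le\tfrac1{20}.
\end{equation}
By (\ref{nec}), the second condition is necessary for a stable isotropic end state, up to the numerical constant. It follows that $0<n<\alpha$ and $2\alpha<\kappa<3\alpha$.

Choose any finite sum
\begin{equation}
W(\varphi)=\sum_{l=0}^{l_*}c_le^{-r_l\varphi},\qquad c_l>0,\qquad 0\le r_0<\dots<r_{l_*}\le\kappa,
\end{equation}
with at least one $r_l$ strictly between $0$ and $\kappa$. Put $a_1=a_2=e^{\alpha\varphi}$ and $Y=e^{2\alpha\varphi}W$. Then $\mathcal N=\varpi e^{n\varphi}$ solves (\ref{d1}), and $P_1=e^{\kappa\varphi}(\varpi W+gW'/2)$. From (\ref{d3}) we obtain
\begin{gather}
a_1=a_2=e^{\alpha\varphi},\qquad a_3=e^{\alpha\varphi}\sqrt W,\qquad \dot\varphi=e^{(n-\alpha)\varphi}\sqrt W,\label{sol}\\
V=\frac14e^{-2(\alpha-n)\varphi}\sum_lc_l(\kappa-r_l)(2\varpi-gr_l)e^{-r_l\varphi},\qquad
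\Psi=\frac g2e^{(n+\kappa)\varphi}\sum_lc_lr_l(\kappa-r_l)e^{-r_l\varphi}.\label{VPsi}
\end{gather}
Both functions are positive, because $2\varpi-g\kappa=2\alpha-gn>0$.

The function $\bar r=-W'/W$ is the mean of the $r_l$ with weights $c_le^{-r_l\varphi}/W$, and $-\bar r'$ is their variance. Hence $\bar r$ decreases from $r_{l_*}$ to $r_0$, and $0\le-\bar r'\le\kappa^2/4$. Since $u_3=\alpha-\bar r/2$ and $v=u_3+n-2\alpha$, we have
\begin{equation}
|u_3|\le\alpha,\qquad -2\alpha\le v\le n-\alpha<0,\qquad 0\le u_3'\le\tfrac98\alpha^2 .
\end{equation}
The bound on $v$ shows that $t=\int_{-\infty}^\varphi d\varphi/p$ maps the real line onto $0<t<\infty$.

The coefficients (\ref{coef}) are
\begin{gather*}
d_{1,2}=\eta\alpha(v-\alpha),\qquad d_3=\eta\left[u_3(n-2\alpha)-u_3'\right],\\
z_{1,2}=1+2\eta\alpha\left[u_3(n-3\alpha)-u_3'\right],\qquad z_3=1+2\eta\alpha^2(v-2\alpha).
\end{gather*}
Using $\alpha\ge1$, we get $|g_\mu-1|\le2|E|$, $|b_i|\le|E|$, $|d_i|\le\frac{25}8|E|$ and $|z_\mu-1|\le\frac{33}4|E|$. Thus (\ref{suff}) holds at all times.

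\textbf{Result 4.} \emph{Under (\ref{range}), the exact solution (\ref{sol}), (\ref{VPsi}) has $V>0$ and $f^2>0$, and it is stable for all $0<t<\infty$. Its anisotropy is bounded and non-increasing:}
\begin{equation}
\frac\sigma H=\frac{\bar r}{6\alpha-\bar r}\ \longrightarrow\ \frac{r_0}{6\alpha-r_0},\qquad t\to\infty .
\end{equation}
\emph{If $r_0<2\alpha<r_{l_*}$, the scale factor $a_3$ has exactly one bounce. If $r_0=0$, then $a_3/a_1\to\sqrt{c_0}$, and at late times $\sigma/H\propto a^{-r_1/\alpha}$ and $a\propto t^{1/\epsilon}$, with $0<\epsilon<1$ given by (\ref{eps}).}

The final anisotropy and its rate of decay are now free parameters, and the final anisotropy does not depend on $\gamma$. A single term in $W$ gives constant anisotropy. As $\eta\to0$, that case becomes the magnetic counterpart of the power-law solution of \cite{Kanno}.

\subsection{Model with a bounce and an attractor}

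The simplest example in which the bounce is set by an integration constant is
\begin{equation}\label{three}
W=c_0+c_1e^{-r\varphi}+c_2e^{-\kappa\varphi},\qquad 0<r<\kappa .
\end{equation}
Here $V=e^{-\lambda_0\varphi}(V_0+V_1e^{-r\varphi})$ with $\lambda_0=2(\alpha-n)$, and $\Psi$ is a single exponential with $\beta=\lambda_0-4\alpha+r$. The constant $c_2$ does not enter the action.

Let us fix this action and consider all nearby BI solutions, including triaxial ones. We use the time $T=\ln P_1$ and the variables
\begin{equation}
q_1=\frac{P_2-P_1}{P_1},\quad q_2=\frac{P_3-P_1}{P_1},\quad q_3=\frac{J}{\Pi_1}-\frac{\lambda_0}2,\quad q_4=\frac\rho V,\quad q_5=e^{-r\varphi}.
\end{equation}
The exact solution tends to $q=0$, which is the model of Sec. \ref{iso}. The map $(H_i,p)\mapsto(\Pi_i,J)$ is homogeneous of degree one, and its Jacobian (\ref{jac}) is nonzero there. So the $u_i$ are smooth functions of $q_1,q_2,q_3$ near zero. By (\ref{con}), $\Theta\equiv d\varphi/dT=p\Pi_1/(2V)$ is a smooth function of $q$, with $\Theta(0)=1/\kappa$.

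Equations (\ref{P}) and (\ref{J}) become
\begin{gather*}
\frac{dq_1}{dT}=-q_1,\qquad \frac{dq_2}{dT}=-q_2+q_4,\qquad \frac{dq_3}{dT}=-q_3+\frac{\lambda(q_5)-\lambda_0+\beta q_4}{2},\\
\frac{dq_4}{dT}=\left[\lambda(q_5)-\beta-2(u_1+u_2)\right]\Theta q_4,\qquad \frac{dq_5}{dT}=-r\Theta q_5 .
\end{gather*}
The linearization at $q=0$ is triangular, with eigenvalues $-1,-1,-1,-r/\kappa,-r/\kappa$. Hence the isotropic end state is an attractor. By continuous dependence on the data, all BI solutions that start sufficiently close to the model (\ref{three}) at any time $t_0>0$ also isotropize.

\subsection{Triaxial model}

In the bouncing models of \cite{MPB} all three scale factors differ, and the bounce is transverse to the field. This picture also has a stable realization. Fix $\alpha\ge1$ and prescribe, in terms of a parameter $s>0$,
\begin{equation}
u_{1,2}=\alpha(1\pm s),\qquad u_3=\alpha\left(1+\frac{s^2}4\right),\qquad a^3p=\frac1{sg_3}.
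\end{equation}
Then $P_2-P_1=2\alpha$, and the $P_i$ and $U=u_1u_2+u_3\varpi-\frac12$ are rational functions of $s$. Here $\varpi=u_1+u_2-\eta u_1u_2$ again. Equations (\ref{con}) and (\ref{P}) are solved by
\begin{equation}
s'=\frac{2U}{sg_3\,dP_3/ds},\qquad V=p^2U\frac{dP_1}{dP_3},\qquad \rho=p^2U\left(1-\frac{dP_1}{dP_3}\right).
\end{equation}
Thus $\varphi(s)$ and $\ln a_i(s)$ are integrals of rational functions.

At $s=0$ the function $P_3$ has a simple pole, while $P_3-P_1$ is regular. Therefore
$$s'=-sUR_1,\qquad 1-dP_1/dP_3=s^2R_2,$$
where $R_1$ and $R_2$ are smooth in $(s,\eta)$ for $0\le s\le\sqrt6$ and small $|\eta|$. At $\eta=0$ one finds
$$R_1=1/\alpha,\qquad R_2=1/8,\qquad U=\alpha^2(3-s^2/2)-1/2 .$$
So for all sufficiently small $|\eta|$, the function $U$ has a simple zero $s_0$ near $\sqrt{6-\alpha^{-2}}$, and $V,\rho>0$ for $0<s<s_0$. As $\varphi$ runs over the real line, $s$ decreases from $s_0$ to $0$.

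The functions $u_i$, $u_i'$ and $v=-(\ln sg_3)'-\sum_iu_i$ are bounded uniformly in $\eta$. Hence (\ref{suff}) holds at all times if $|\eta|$ is small enough. The limits of $v$ at both ends are negative, so again $0<t<\infty$. The Universe starts with $a_1=a_3=0$ and $a_2=\infty$, the factor $a_2$ bounces at $s=1$, and $\sigma/H\to0$.

\section{Isotropization for general initial data}\label{s5}

Now we fix the theory instead of the solution. Let $V>0$ and $\Psi>0$ be arbitrary smooth functions such that, for some constants $\nu$ and $\Lambda$,
\begin{equation}\label{hyp}
0<\nu\le\lambda(\varphi)\le\tfrac43,\qquad \beta(\varphi)\ge0,\qquad \lambda,\beta\le\Lambda,\qquad 0<|\eta|\le10^{-4}\,\frac{\nu^4}{\Lambda}.
\end{equation}
Minimal coupling, $\beta=0$, is included. We take any initial data that satisfy (\ref{con}) and
\begin{equation}\label{data}
H>0,\qquad \sigma<H,\qquad \dot\varphi>2\nu H .
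\end{equation}
The shear need not be small, and $\rho/V$ is unrestricted.

\subsection{Estimates}

Put $y=p/H$, $y_0=2\nu/5<1$, $\delta=|\eta|/y_0^3$ and $L=\Lambda/y_0\ge5/2$. By (\ref{hyp}),
\begin{equation}
\delta L\le1/256,\qquad \delta\le1/640 .
\end{equation}
Consider the region $\Omega=\{H>0,\ \sigma<H,\ y>y_0\}$. In it, $|\eta|/y$, $|\eta|/y^2$ and $|\eta|/y^3$ are at most $\delta$. From $|H_i-H|\le2\sigma$ and $|H_j-H_k|\le2\sqrt3\,\sigma$ we get
\begin{equation}
-H<H_i<3H,\qquad |H_j|+|H_k|\le4H,\qquad |H_jH_k|,\ |H_i(3H-H_i)|\le4H^2 .
\end{equation}
The smallest $H_i$ has $|H_i|\le H$, so also $|H_1H_2H_3|\le4H^3$. Consequently,
\begin{equation}\label{e1}
|g_i-1|\le3\delta,\qquad |b_i|\le4\delta,\qquad |z_0-1|\le8\delta,\qquad |wH_1H_2H_3|\le4\delta p^2 .
\end{equation}
Thus $\mathcal K>0$, and by (\ref{jac}) the system (\ref{P}), (\ref{J}) is regular in $\Omega$. The constraint gives
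\begin{equation}\label{e2}
V+\rho\le3H^2,\qquad y<5/2,\qquad 1-\sigma^2/H^2\ge y_0^2/7 .
\end{equation}

Next we bound the accelerations. Let $A=\max_i|\mathcal A_i|/H^2$, $Q=|\dot p|/(Hp)$ and $\Sigma=A+Q+1$. Equations (\ref{P}) and (\ref{J}) can be written as
\begin{gather}
\mathcal A_i=V+(1-2\delta_{i3})\rho-H_i(3H-H_i)+\tfrac12(\Gamma_j+\Gamma_k-\Gamma_i),\label{acc}\\
z_0\dot p=-3Hp+\lambda V+\beta\rho+\sum_ib_i\mathcal A_i,
\end{gather}
where
\begin{equation}
\Gamma_i=w\left(H_k\mathcal A_j+H_j\mathcal A_k+H_1H_2H_3-H_jH_k\dot p/p\right),\qquad |\Gamma_i|\le4|w|H^3\Sigma .
\end{equation}
They give $A\le7+6\delta\Sigma$ and $Q\le3L+12\delta\Sigma$. Adding, we find $(1-18\delta)\Sigma\le8+3L\le6.2L$. So $\Sigma\le6.4L$, and
\begin{equation}
\delta\Sigma\le1/40,\qquad A<8,\qquad Q<4L .
\end{equation}
From (\ref{coef}) it now follows that
\begin{equation}
|g_0-1|\le\delta Q\le\tfrac1{40},\qquad |d_i|\le\delta(6Q+A)\le0.15,\qquad |z_i-1|\le\delta(24Q+8A)\le0.475 .
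\end{equation}
Together with (\ref{e1}), this gives (\ref{suff}). Every solution is stable as long as it stays in $\Omega$.

\subsection{Global existence}

Let $\bar\Pi=(\Pi_1+\Pi_2)/2$ and $\bar P=a^3\bar\Pi$. In $\Omega$,
\begin{equation}\label{e3}
\left|\bar\Pi-\tfrac12(3H+H_3)\right|\le2\delta H,\qquad |J-p|\le4\delta p,
\end{equation}
so that $1-2\delta\le\bar\Pi/H\le3+2\delta$. Equations (\ref{P}) and (\ref{J}) provide a monotonic quantity:
\begin{equation}
\frac{d}{dt}\left[a^3(2J-\nu\bar\Pi)\right]=2a^3\left[(\lambda-\nu)V+\beta\rho\right]\ge0 .
\end{equation}
By (\ref{data}) and (\ref{e3}) it is initially positive. It stays positive, and therefore
\begin{equation}\label{e4}
y\ge\frac\nu2\cdot\frac{1-2\delta}{1+4\delta}>0.49\,\nu>y_0 .
\end{equation}
This bound keeps the solution away from the singular surface $X=0$.

The sum of the equations (\ref{acc}), combined with (\ref{con}), gives
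\begin{equation}
3\dot H=-9\sigma^2-2\rho-\tfrac32p^2-3wH_1H_2H_3+\tfrac12\sum_i\Gamma_i .
\end{equation}
The last two terms are bounded in modulus by $(12\delta+6\delta\Sigma)p^2<0.2p^2$. Hence $-\text{const}\cdot H^2\le\dot H<0$. With (\ref{e2}) and (\ref{e4}), this confines the solution to a compact subset of $\Omega$ on every finite time interval. So it exists for all future times and stays in $\Omega$. Since $1/H$ grows at most linearly, $a\to\infty$.

\subsection{Decay of the shear}

By (\ref{e2}), $\lambda y<10/3$, so $a^6V$ increases. Then $d\bar P^2/d\ln a=4a^6V\bar\Pi/H$ is bounded below by a positive constant. Hence $\bar P\to\infty$ and $a^3H\to\infty$.

By (\ref{P}), the difference $P_3-\bar P$ increases, so $\liminf(\Pi_3-\bar\Pi)/H\ge0$. Also $|\Pi_3-\bar\Pi-\frac32(H-H_3)|\le6\delta H$, which gives $\limsup H_3/H\le1+4\delta$. Therefore
\begin{equation}
\limsup\frac{d\ln(\rho/V)}{d\ln a}=\limsup\left[-6+\frac{2H_3}{H}+(\lambda-\beta)y\right]\le-4+8\delta+\frac{10}3<0,
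\end{equation}
and $\rho/V\to0$. L'H\^opital's rule, applied to (\ref{P}) and (\ref{J}), now gives
\begin{equation}
\frac{P_i-P_j}{\bar P}\to0,\qquad \limsup\frac{J}{\bar\Pi}\le\frac23 .
\end{equation}
By (\ref{diff}), the first relation means $\sigma/H\to0$. The second then gives $\limsup\lambda y\le\frac89(2+\delta)/(1-4\delta)<1.8$.

It follows that $H^2\ge V/3\ge\text{const}\cdot a^{-1.8}$. Since $\beta\ge0$ and $H_i/H\to1$, we also have $\rho=O(a^{-3.95})$. The integral $\int a^3\rho\,dt=\int a^3\rho H^{-1}d\ln a$ thus converges, and all differences $P_i-P_j$ are bounded. Using (\ref{diff}) once more, we arrive at the following statement.

\textbf{Result 5.} \emph{Under (\ref{hyp}), every solution with initial data (\ref{data}) exists for all future times and is stable at each of them. It isotropizes: $a\to\infty$,}
\begin{equation}
\sigma=O(a^{-3}),\qquad \sigma/H=O(a^{-2}),\qquad a_i/a\to\text{const}_i>0 .
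\end{equation}

In particular, every such solution that initially contracts along some axis has an anisotropic bounce. For $\nu\le1$ these data form a non-empty open set.

For an exponential potential and minimal coupling we can take $\nu=\Lambda=\lambda$, and the condition on the coupling is $|\eta|\le10^{-4}\lambda^3$. We have not optimized the constant. By (\ref{nec2}), the power of $\lambda$ cannot be lowered if the theory is to have a stable inflationary power-law solution.

\section{Conclusion}

We have studied the regulation of anisotropy in the theory (\ref{theory}), requiring that the models be predictive and stable. Three results concern the theory in general:
\begin{enumerate}
\item On the branch $H_3=\gamma\dot\phi$ used in \cite{MPB}, a solution with $H_1\neq H_2$ is not determined by its past. The same holds on the branch $g_3=0$ for all $G_2$, $G_3$, $G_5(X)$ and $f$.
\item The designer problem has the general solution (\ref{d1})--(\ref{d3}), with two free functions.
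\item Ghost and Laplace instabilities are absent in all directions exactly when $g_\mu>0$, $\mathcal K>0$ and $\mathcal G(\mathbf e)>0$.
\end{enumerate}

With these tools we obtained the following cosmologies, none of which needs the tuning $8\pi/\gamma^2\approx1$:
\begin{enumerate}
\item The closed-form models (\ref{sol}), (\ref{VPsi}). They are stable for $0<t<\infty$, admit an anisotropic bounce, and have a prescribed final anisotropy, which can be zero. In the example (\ref{three}) the isotropic end state is an attractor.
\item For small $|\eta|$, an elementary triaxial model with a bounce transverse to the field, which is stable at all times and isotropizes.
\item For all $V$ and $f$ in the class (\ref{hyp}), an open set of solutions, with large initial shear and magnetic energy allowed, that remain stable and isotropize.
\end{enumerate}

Stability against inhomogeneous perturbations has been established in the linear short-wavelength sense only. Inhomogeneous modes of horizon size, the exit from inflation and observational constraints are not treated. The extension of Result 5 to growing $f(\phi)$ remains open.

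\begin{thebibliography}{99}
\bibitem{Thorne} K. S. Thorne, Astrophys. J. \textbf{148}, 51 (1967).
\bibitem{Kanno} M. Watanabe, S. Kanno and J. Soda, Phys. Rev. Lett. \textbf{102}, 191302 (2009); S. Kanno, J. Soda and M. Watanabe, JCAP \textbf{12}, 024 (2010).
\bibitem{Horndeski} G. W. Horndeski, Int. J. Theor. Phys. \textbf{10}, 363 (1974).
\bibitem{KYY} T. Kobayashi, M. Yamaguchi and J. Yokoyama, Prog. Theor. Phys. \textbf{126}, 511 (2011).
\bibitem{Tahara} H. W. H. Tahara, S. Nishi, T. Kobayashi and J. Yokoyama, ``Self-anisotropizing inflationary universe in Horndeski theory and beyond,'' arXiv:1805.00186.
\bibitem{Galeev} R. Galeev, R. Muharlyamov, A. A. Starobinsky, S. V. Sushkov and M. S. Volkov, ``Anisotropic cosmological models in Horndeski gravity,'' arXiv:2102.10981.
\bibitem{MPB} R. K. Muharlyamov, T. N. Pankratyeva and S. O. A. Bashir, ``Magnetic Bianchi-I cosmology in the Horndeski theory,'' arXiv:2403.15158.
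\bibitem{MPB2} R. K. Muharlyamov, T. N. Pankratyeva and S. O. A. Bashir, ``Isotropization of the magnetic universe in Horndeski theory with $G_3(X,\phi)$ and $G_5(X)$,'' Chin. Phys. C (2024). Cited from memory; no result of it is used here.
\bibitem{Kinetic} R. K. Muharlyamov, T. N. Pankratyeva and S. O. A. Bashir, JCAP \textbf{05}, 018 (2025), arXiv:2407.03683; R. K. Muharlyamov and T. N. Pankratyeva, arXiv:2610.23739.
\bibitem{MPB3} R. K. Muharlyamov, T. N. Pankratyeva and S. O. A. Bashir, arXiv:2606.03408.
\bibitem{Mironov} S. Mironov and A. Shtennikova, ``Perturbations in Horndeski theory above anisotropic cosmological background,'' arXiv:2305.19171.
\bibitem{Reall} H. S. Reall, ``Causality in gravitational theories with second order equations of motion,'' arXiv:2101.11623.
\bibitem{Wald} R. M. Wald, Phys. Rev. D \textbf{28}, 2118 (1983); Y. Kitada and K. Maeda, Phys. Rev. D \textbf{45}, 1416 (1992).
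\bibitem{Bronnikov} K. A. Bronnikov and G. N. Shikin, Grav. Cosmol. \textbf{8}, 107 (2002).
\end{thebibliography}

\end{document}
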